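# A classification of the X-ray directions that determine convex subsets of planar model sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite sets of directions whose discrete X-rays determine the convex subsets of a cyclotomic model set, and more generally of any algebraic Delone set. This proves the conjecture of Huck, Moll and Nilsson that the magic number of an $n$-cyclotomic model set is $\operatorname{lcm}(n,2)+1$ for $n\ne4$. For an arbitrary algebraic Delone set with real field $k$, we show that the magic number is $1+\max\{m:\cos(2\pi/m)\in k\}$. The arithmetic behind this formula is that the cross ratios of any seven roots of unity generate a full real cyclotomic field. The number seven is optimal. No computer calculation is used.

## 1. Introduction

### Setting

Identify the plane with $\mathbb C$. Let $\mu$ be the group of all roots of unity and $\mu_m$ the group of $m$-th roots of unity. Put $\zeta_m=e^{2\pi i/m}$ and $k_m=\mathbb Q(\cos(2\pi/m))$.

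For a Delone set $\Lambda\subset\mathbb C$, let $K$ be the field generated by $\Lambda-\Lambda$ and its complex conjugate. Its *real field* is $k=K\cap\mathbb R$. Following [H09], $\Lambda$ is an *algebraic Delone set* if $K$ is a number field and

> **(Hom)** every finite subset of $K$ is mapped into $\Lambda$ by some homothety $z\mapsto\lambda z+z_0$ with $\lambda>0$.

The $n$-cyclotomic model sets of [H07], for $n\ge3$, are algebraic Delone sets with $K=\mathbb Q(\zeta_n)$. Every real number field is the real field of some algebraic Delone set. See [HS, §3] for both facts.

A *direction* is a line through $0$. It is a *$\Lambda$-direction* if it contains a nonzero element of $\Lambda-\Lambda$. The *X-ray* of a finite set in a direction counts its points on each line parallel to that direction. A *convex subset* of $\Lambda$ is a finite set $C$ with $C=\operatorname{conv}(C)\cap\Lambda$.

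We say that a finite set $U$ of $\Lambda$-directions **fails** if two different convex subsets of $\Lambda$ have the same X-rays in all directions of $U$. The **magic number** of $\Lambda$ is the least $c$ such that no set of $c$ $\Lambda$-directions fails.

### Previous results

- Gardner and Gritzmann [GG] proved that planar lattices have magic number $7$.
- The main theorem of Huck [H07] treats cyclotomic model sets. Three directions always fail, and suitable sets of four do not. Seven directions never fail *provided all their cross ratios are rational*. The first two statements were extended to algebraic Delone sets in [H09].
- Huck and Spieß [HS] proved that the magic number of every algebraic Delone set is finite. They confined the cross ratios of failing sets to a finite computable set, and found the magic numbers $11,9,13$ for $n=5,8,12$.
- Huck, Moll and Nilsson [HMN, Conjecture 1] conjectured that, when $K=\mathbb Q(\zeta_n)$ and $n\neq4$, the magic number is $\operatorname{lcm}(n,2)+1$. They verified this by computer for $n\le50$ and $n=61$. To my knowledge this is the best previous result.

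### New results

Identify a direction with its slope in $\mathbb R\cup\{\infty\}$. Two finite subsets of the Riemann sphere are *equivalent* if a Möbius transformation maps one onto the other. A set *embeds in* $X$ if it is equivalent to a subset of $X$.

Two sets of directions are equivalent exactly when a real linear automorphism of the plane maps one onto the other. The Möbius map $s\mapsto(1+is)/(1-is)$ sends $\tan\vartheta$ to $e^{2i\vartheta}$. Hence the $m$ directions of the edges and diagonals of a regular $m$-gon form a set equivalent to $\mu_m$.

For even $N\ge4$ put
$$E_N=\Big\{2\cos\frac{j\pi}{N}: j\text{ even}\Big\}\cup\{0,\pm1\},\qquad O_N=\Big\{2\cos\frac{j\pi}{N}: j\text{ odd}\Big\}\cup\{0\}.$$

**Theorem 1 (classification).** *Let $\Lambda$ be an algebraic Delone set with real field $k$. Let $N\ge4$ be an even integer with $k\cap\mathbb Q(\mu)\subset k_N$. A finite set $U$ of $\Lambda$-directions fails if and only if one of the following holds:*

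*(a) $|U|\le3$;*

*(b) $|U|=4$, and $U$ is equivalent to $\{\infty,P,Q,R\}$ with $P,Q,R$ all in $E_N$ or all in $O_N$;*

*(c) $|U|\ge5$, and $U$ embeds in $\mu_N$ or in $\mu_6$.*

Such an $N$ always exists. For $K=\mathbb Q(\zeta_n)$ one can take $N=\operatorname{lcm}(n,2)$.

**Corollary 2 (the Huck–Moll–Nilsson conjecture).** *Suppose $K=\mathbb Q(\zeta_n)$ with $n\ge3$, and put $m=\max\{6,\operatorname{lcm}(n,2)\}$. The magic number of $\Lambda$ is $m+1$. A set of $m$ $\Lambda$-directions fails if and only if it is equivalent to $\mu_m$.*

For other fields, the bound on $|U|$ from Theorem 1 can be arbitrarily far from sharp. The next theorem gives the exact answer for every field.

**Theorem 3 (all magic numbers).** *Let $\Lambda$ be an algebraic Delone set with real field $k$. For a finite set $U$ of at least seven $\Lambda$-directions, the following are equivalent:*

*(i) $U$ fails;*

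*(ii) $U$ embeds in $\mu_m$ for some $m$ with $\cos(2\pi/m)\in k$;*

*(iii) $U$ consists of directions of edges and diagonals of a single affinely regular polygon with vertices in $\Lambda$.*

*The magic number of $\Lambda$ is $1+\max\{m:\cos(2\pi/m)\in k\}$.*

Thus the rationality hypothesis in Huck's seven-direction theorem can be replaced by a necessary and sufficient condition.

Every $m\geq7$ is divisible by $8$, $9$, $12$ or a prime $p\ge5$, and $k_5=k_{10}$. So the magic number is $7$ exactly when $k$ contains none of the corresponding cosines. This holds, for example, for every real quadratic field except $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$ and $\mathbb Q(\sqrt5)$.

Theorem 3 rests on the following result. Write $F(S)$ for the field generated by the cross ratios of a finite set $S$. It depends only on the equivalence class of $S$.

**Theorem 4 (seven roots of unity).** *Let $S\subset\mu$ be finite with $|S|\ge7$, and let $\mu_m$ be the group generated by the ratios $x/y$ with $x,y\in S$. Then $F(S)=k_m$.*

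Section 6 shows that seven cannot be replaced by six in Theorems 3 and 4.

### Related methods

Fu [Fu] proved by computer that a Möbius map not of the form $cx^{\pm1}$ sends at most $14$ roots of unity to roots of unity, and that $14$ is attained. Inserted into our argument, this would give Theorem 4 for $|S|\ge15$. We do not use Fu's theorem, but the three-cosine form of the cross ratio in §2 also appears in [Fu, §2.1].

The use of the conjugations $x\mapsto x^2$ and $x\mapsto-x$ is an idea from Beukers and Smyth [BS]. Comparison of coefficients in cyclotomic extensions goes back to Mann [Ma] and is used in [HS].

## 2. Preliminaries

### From X-rays to roots of unity

A *$U$-polygon* is a nondegenerate convex polygon such that every line through a vertex, in a direction of $U$, contains another vertex. We use two published results.

- [H09, Proposition 4.6]: for an algebraic Delone set $\Lambda$, a set $U$ of at least two $\Lambda$-directions fails if and only if there is a $U$-polygon with vertices in $\Lambda$.
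- [GG, Proposition 4.2]: a $U$-polygon exists in the plane if and only if $U$ consists of edge directions of an affinely regular polygon. Equivalently, $U$ embeds in $\mu$.

Fix $\theta\in K\setminus\mathbb R$. Since $K$ is stable under complex conjugation, $K=k+k\theta$. In the real basis $(1,\theta)$, every $\Lambda$-direction has slope in $k\cup\{\infty\}$. In particular $F(U)\subset k$.

**Proposition 5.** *A finite set $U$ of $\Lambda$-directions fails if and only if it embeds in $\mu$.*

*Proof.* Suppose $|U|\ge2$. Necessity follows from the two cited results.

Conversely, suppose $U$ embeds in $\mu$, and let $p_1,\dots,p_r$ be the vertices of a $U$-polygon in the plane. Consider all conditions "$p_i-p_j$ is parallel to $u$", with $u\in U$, that this polygon satisfies. In the basis $(1,\theta)$ they form a homogeneous linear system over $k$. Its solutions in $K^r$ are therefore dense among its solutions in $\mathbb C^r$.

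A solution close enough to $(p_1,\dots,p_r)$ still consists of the $r$ vertices of a convex polygon. So there is a $U$-polygon with vertices in $K$, and (Hom) moves it into $\Lambda$. Hence $U$ fails.

In particular any two $\Lambda$-directions fail, which also settles the case $|U|\le1$. ∎

### Cross ratios

Let $G=\operatorname{Gal}(\mathbb Q(\mu)/\mathbb Q)$, an abelian group. To *rotate* a set means to multiply it by a root of unity.

An injection preserves cross ratios exactly when it is the restriction of a Möbius map. Hence, for $S\subset\mu$ and $\sigma\in G$,
$$\sigma\text{ fixes }F(S)\text{ pointwise}\iff\sigma\text{ agrees on }S\text{ with a Möbius map}.\tag{1}$$

Let $x_1,\dots,x_4\in\mu$ be distinct. Choose $\delta$ with $\delta^2=x_1x_2x_3x_4$, and put
$$u=\frac{x_1x_2}{\delta},\quad v=\frac{x_1x_3}{\delta},\quad w=\frac{x_1x_4}{\delta},\qquad P=u+\frac1u,\quad Q=v+\frac1v,\quad R=w+\frac1w.\tag{2}$$
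Then $(x_1:x_2:x_3:x_4)=(uvw:u:v:w)$, and
$$\delta P=x_1x_2+x_3x_4,\qquad \delta Q=x_1x_3+x_2x_4,\qquad \delta R=x_1x_4+x_2x_3.$$
Subtracting gives
$$\begin{aligned}\delta(P-Q)&=(x_1-x_4)(x_2-x_3),\\ \delta(P-R)&=(x_1-x_3)(x_2-x_4),\\ \delta(Q-R)&=(x_1-x_2)(x_3-x_4).\end{aligned}$$
So $P,Q,R$ are distinct real numbers, and
$$(x_1,x_2,x_3,x_4)\text{ and }(\infty,P,Q,R)\text{ have the same cross ratio }\frac{R-P}{Q-P}.\tag{3}$$
Conversely, any $u,v,w\in\mu$ for which $P,Q,R$ are distinct arise from the four distinct points $(uvw,u,v,w)$, with $\delta=uvw$.

Put $(c_1,c_2,c_3)=(Q-R,\,R-P,\,P-Q)/(P-Q)$. These are nonzero real elements of $F(\{x_1,\dots,x_4\})$, and
$$c_1P+c_2Q+c_3R=0,\qquad c_1+c_2+c_3=0.\tag{4}$$

A quadruple is *harmonic* if its cross ratio lies in $\{-1,2,\frac12\}$. This means that one of $P,Q,R$ is the midpoint of the other two. For a nonharmonic quadruple, $|c_1|,|c_2|,|c_3|$ are therefore distinct.

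We also use the coordinate $t(x)=(x-1)/(x+1)$. It satisfies $t(1/x)=-t(x)$ and $t(-x)=1/t(x)$.

Finally, for $4\mid m$, choose $\tau_m\in G$ with $\tau_m(\zeta_m)=\zeta_m^{1+m/2}=-\zeta_m$. It fixes $\mu_{m/2}$ pointwise and negates the other elements of $\mu_m$.

## 3. Proof of Theorem 1

The sets in (a) and (c) embed in $\mu$. So do those in (b), by the converse statement after (3). All of them fail, by Proposition 5.

For necessity we start with a lemma that is essentially due to Huck and Spieß [HS, §4]. We include a short proof.

**Lemma 6.** *Let $N$ be even, and let $x_1,\dots,x_4\in\mu$ be a nonharmonic quadruple with cross ratio in $k_N$. Then all ratios $x_i/x_j$ lie in $\mu_L$, where $L=\operatorname{lcm}(2N,3)$.*

*Proof.* Write (4) as a vanishing sum of three pairs of terms:
$$(c_1u+c_1u^{-1})+(c_2v+c_2v^{-1})+(c_3w+c_3w^{-1})=0.$$

A nonempty subsum with at most one term from each pair cannot vanish. For one or two terms, this holds because the $|c_i|$ are nonzero and distinct. For three terms, vanishing together with $c_1+c_2+c_3=0$ would make three distinct points of the unit circle collinear.

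Let $\mu_\ell$ be the group generated by $\mu_N,u,v,w$. It suffices to show $\ell\mid L$. If not, then $\ell/N$ has a divisor $d$ of one of two types:

1. $d$ is $4$ or an odd prime, and the prime dividing $d$ also divides $\ell/d$;
2. $d\ge5$ is a prime not dividing $\ell/d$.

The field $F=\mathbb Q(\mu_{\ell/d})$ contains the $c_i$. For each coset $C$ of $\mu_{\ell/d}$ in $\mu_\ell$, let $\Sigma_C$ be the sum of those terms whose root of unity lies in $C$.

The cosets of $u,v,w$ generate the quotient, which is cyclic of order $d\geq3$. So one of them, say $C$, satisfies $C\ne C^{-1}$. Then $\Sigma_C$ is nonempty and has at most one term from each pair, so $\Sigma_C\neq0$.

In type 1, $[\mathbb Q(\mu_\ell):F]=d$. Coset representatives are then linearly independent over $F$. Every $\Sigma_C$ must vanish, a contradiction.

In type 2, the sums are $s_j\zeta_d^j$ with $s_j\in F$ and $0\le j<d$. The minimal polynomial of $\zeta_d$ over $F$ is $1+X+\dots+X^{d-1}$, so all $s_j$ are equal. Thus all $\Sigma_C$ have the same nonzero modulus.

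In particular the trivial coset contains a term, and hence a whole pair. The other four terms must fill the remaining $d-1\ge4$ cosets, one term each. Two of the $|c_i|$ are then equal, a contradiction. ∎

Now let $U$ fail, with $|U|\ge4$. By Proposition 5, $U$ is equivalent to some $S\subset\mu$, and
$$F(S)\subset k\cap\mathbb Q(\mu)\subset k_N.$$
A harmonic quadruple is equivalent to $\{\infty,-1,0,1\}$ and satisfies (b). So assume $S$ is not one.

If $|S|\ge5$, any two points of $S$ lie in a nonharmonic quadruple. To see this, send them to $0$ and $\infty$ by a Möbius map, and let $a,b,c$ be the images of three other points. The cross ratios $a/b$, $b/c$, $c/a$ have product $1$. No product of three numbers from $\{-1,2,\frac12\}$ equals $1$.

By Lemma 6 we may therefore rotate $S$ into $\mu_L$. Put $\tau=\tau_{2N}$, which fixes $k_N$ pointwise.

### Step A: reduction to $S\subset\mu_{2N}$

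If $S$ lies in one coset of $\mu_{2N}$, rotate it into $\mu_{2N}$ and go to Step B. Otherwise $3\nmid N$, and $S$ meets at least two of the cosets $\omega^j\mu_{2N}$, where $\omega=\zeta_3$.

Choose $\sigma\in G$ fixing $\mu_{2N}$ and inverting $\omega$. By (1), $\sigma$ agrees on $S$ with a Möbius map. Write its graph as $Axy+Bx+Cy+D=0$. If $\omega^j\rho\in S$ with $\rho\in\mu_{2N}$, then
$$A\rho^2+(B\omega^j+C\omega^{-j})\rho+D=0.$$

None of these three polynomials in $\rho$ vanishes identically. Otherwise $A=D=0$, and $\sigma(x)/x$ would be constant on $S$, although it takes different values on different cosets.

Since $|S|\ge4$, one of the polynomials has two distinct roots in $\mu_{2N}$. So we may take $A=1$, and then $D\in\mu_{2N}$. Hence there are numbers $b_0,b_1,b_2$ with
$$b_0+b_1+b_2=0,\qquad \rho+D/\rho=b_j\quad\text{whenever }\omega^j\rho\in S,\ \rho\in\mu_{2N}.\tag{5}$$
In particular, each coset contains at most two points of $S$. A description of the form (5) persists when $S$ is rotated by an element of $\mu_{6N}$: the $b_j$ are rescaled and cyclically permuted, and $D$ is rescaled within $\mu_{2N}$.

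*Suppose $S$ meets exactly two cosets.* After a rotation,
$$S=\{\rho_1,\rho_2,\omega\rho_3,\omega\rho_4\},\qquad \rho_1\rho_2=\rho_3\rho_4=D.$$
Take $\delta=\omega D$ in (2). Then $P=-1$ and $v,w\in\mu_{2N}$.

Compare (4) with its image under $\tau$. If both $v,w\notin\mu_N$, we get $c_1P=0$, which is false. If exactly one of $v,w$ lies outside $\mu_N$, the corresponding number $Q$ or $R$ is $0$. In all remaining cases, therefore, $P,Q,R\in E_N$, and (b) holds.

*Suppose $S$ meets all three cosets.* Choose $\varepsilon\in\mu_{4N}$ with $\varepsilon^2=D$. Each $a_j=b_j/\varepsilon$ has the form $\xi+\xi^{-1}$ with $\xi\in\mu_{4N}$, and $\sum a_j=0$.

Since $3\nmid4N$, some element of $G$ cubes every element of $\mu_{4N}$. Applying it gives $\sum(a_j^3-3a_j)=0$. Hence
$$3a_0a_1a_2=a_0^3+a_1^3+a_2^3=0.$$
After a rotation we may assume $b_0=0$ and $1\in S$. Then $D=-1$ and $b_2=-b_1$. Choose $\omega\rho\in S$ with $\rho\in\mu_{2N}$. Solving (5) gives
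$$S\subset\{\pm1,\ (\omega\rho)^{\pm1},\ (-\omega^2\rho)^{\pm1}\}.$$

If $\rho=\pm1$, then $S\subset\mu_6$, and we go to Step C. Otherwise
$$t(S)\subset\{0,\ \infty,\ \pm t(\omega\rho),\ \pm1/t(\omega^2\rho)\}.$$
Multiply this set by the finite nonzero number $t(\rho)t(\omega^2\rho)$, and use the identity $t(\rho)t(\omega\rho)t(\omega^2\rho)=t(\rho^3)$. The result is
$$\{0,\infty,\pm t(\rho^3),\pm t(\rho)\}=t\big(\{\pm1,\rho^{\pm3},\rho^{\pm1}\}\big).$$
So $S$ embeds in $\mu_{2N}$, and we replace it by its image there.

### Step B: the case $S\subset\mu_{2N}$

If $S$ lies in one coset of $\mu_N$, it embeds in $\mu_N$, and we go to Step C.

Otherwise, consider the Möbius map that agrees with $\tau$ on $S$. It equals $x$ on $S\cap\mu_N$ and $-x$ on $S\setminus\mu_N$. Both parts are nonempty, so neither can contain three points. Thus $S=\{x_1,x_2,x_3,x_4\}$ with $x_1,x_2\in\mu_N$ and $x_3,x_4\notin\mu_N$.

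Now $\tau$ fixes $\delta P$ and negates $\delta Q$ and $\delta R$. Multiplying (4) by $\delta$ and applying $\tau$ gives $P=0$.

Moreover $\delta^2\in\mu_N$, so $v,w\in\mu_{2N}$, and $vw=x_1/x_2\in\mu_N$. Hence $Q,R$ lie both in $E_N$ or both in $O_N$. So (b) holds.

### Step C: subsets of $\mu_N$ and $\mu_6$

It remains to treat $S\subset\mu_m$ with $m\in\{N,6\}$. If $|S|\ge5$, then (c) holds.

If $|S|=4$, then $u,v,w$ lie in the single coset $\delta^{-1}\mu_m\subset\mu_{2m}$. For $m=N$ this gives (b). For $m=6$, either $P,Q,R\in\{\pm1,\pm2\}\subset E_N$, or $\{P,Q,R\}=\{0,\pm\sqrt3\}$ and $S$ is harmonic. Again (b) holds. ∎

## 4. Proof of Theorem 4

Call a Möbius map *monomial* if it has the form $cx^{\pm1}$ with $c\in\mathbb C^\times$.

**Proposition 7.** *Let $\sigma\in G$, and let $M$ be a Möbius map that is not monomial. Then the set*
$$T=\{x\in\mu: M(x)=\sigma(x)\}$$
*has at most six elements.*

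This implies Theorem 4, as follows. Rotate $S$ so that $1\in S$; then $S$ generates $\mu_m$. Its cross ratios are real, so $F(S)\subset k_m$.

If $\sigma\in G$ fixes $F(S)$ pointwise, then by (1) and Proposition 7 it agrees on $S$ with a map $cx^{\pm1}$. Since $1\in S$, we have $c=1$. So $\sigma(\zeta_m)=\zeta_m^{\pm1}$, and $\sigma$ fixes $k_m$ pointwise. Galois theory gives $F(S)=k_m$.

*Proof of Proposition 7.* Suppose $T$ has at least seven elements, possibly infinitely many. Then $M$ is defined over $\mathbb Q(\mu)$. Two normalisations preserve the hypotheses:

- *Rotation:* replace $T$ by $cT$ and $M$ by $\sigma(c)M(x/c)$, where $c\in\mu$.
- *Flip:* compose $\sigma$ with complex conjugation and replace $M$ by $1/M$. This leaves $T$ unchanged.

Let $\nu$ be the group of roots of unity of odd order. Squaring is a bijection of $\nu$, and it is induced by some $\varphi\in G$. We need three facts.

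**(F1)** *Let $g(x)=c\gamma(x)$ with $c\in\mu$ and $\gamma\in G$. If $|gT\cap T|\ge3$, then $gT=T$.*

Let $M^\gamma$ be obtained by applying $\gamma$ to the coefficients of $M$. Since $G$ is abelian, $gT$ is the set of roots of unity at which $\sigma$ agrees with the Möbius map $\sigma(c)M^\gamma(x/c)$. That map agrees with $M$ at three points, so it equals $M$.

**(F2)** *$T$ contains at most one pair $\{z,-z\}$.*

Otherwise $M(-x)=-M(x)$ at four points, and hence identically. Then $M$ preserves $\{0,\infty\}$ and is monomial.

**(F3)** *If $1\ne\eta\in\nu$, then $\eta+\eta^{-1}$ is an algebraic unit.*

Indeed, $\eta+\eta^{-1}=\eta^{-1}(1-\eta^4)/(1-\eta^2)$, and each of $\eta^2,\eta^4$ is a power of the other.

### Step 1: each coset of the group $\pm\nu$ contains at most six points of $T$

Suppose some coset contains seven. Then one of its two $\nu$-cosets contains four points $x_1,\dots,x_4$ of $T$. Rotate so that these lie in $\nu$ and have product $1$. Use (2) with $\delta=1$, so that $u,v,w\in\nu$.

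*First we show that, after a possible flip, $M$ is an involution.*

The automorphism $\sigma$ fixes the cross ratio (3). Hence there are $s,s'\in\mathbb Q(\mu)$, with $s\ne0$, such that
$$\sigma(X)=sX+s'\qquad(X=P,Q,R).$$
For these three values, $\varphi(X)=X^2-2$. Applying $\varphi$, which commutes with $\sigma$, gives
$$(sX+s')^2-2=\varphi(s)(X^2-2)+\varphi(s').$$
This holds for three distinct values of $X$, so it is a polynomial identity. The linear terms give $s'=0$, and the constant terms then give $s=1$.

So $\sigma$ fixes $P,Q,R$. It therefore maps $(u,v,w)$ to $(u^{e_1},v^{e_2},w^{e_3})$ with signs $e_i=\pm1$. After a flip if necessary, $e_1e_2e_3=1$. We have
$$(x_1^2,x_2^2,x_3^2,x_4^2)=\Big(uvw,\ \frac u{vw},\ \frac v{uw},\ \frac w{uv}\Big),$$
and squaring is injective on $\nu$. So $\sigma$ either fixes all the $x_j$ or exchanges them in two pairs. The first case would make $M$ the identity.

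Thus $M$ is an involution, and $\sigma T=T$ by (F1). Consequently $\sigma^2$ is the identity on $T$.

An involution has the form $(ax+b)/(cx-a)$, and here $a\ne0$ because $M$ is not monomial. So the graph of $M$ has an equation
$$x+y=\alpha xy+\beta,\qquad\alpha,\beta\in\mathbb Q(\mu).\tag{6}$$

*Next we use four orbits of this involution.*

The set $T\cap(\pm\nu)$ is $\sigma$-stable and has at least seven points, of which at most two are fixed. Choose points $y_1,\dots,y_4$ in four different orbits, with $y_1,y_2,y_3$ not fixed.

Let $\eta_j\in\nu$ be the square root of $y_j/\sigma(y_j)\in\nu$, and put $\rho_j=y_j/\eta_j\in\pm\nu$. Then
$$y_j=\rho_j\eta_j,\qquad\sigma(\rho_j)=\rho_j,\qquad\sigma(\eta_j)=\eta_j^{-1},$$
and $\eta_1,\eta_2,\eta_3\ne1$. Equation (6) becomes
$$h_j:=\eta_j+\eta_j^{-1}=\alpha\rho_j+\beta\rho_j^{-1}.\tag{7}$$

The four numbers $\rho_j^2$ are distinct. Indeed, $\rho_i=\rho_j$ gives $\eta_i=\eta_j^{\pm1}$, which puts $y_i$ and $y_j$ in the same orbit. And $\rho_i=-\rho_j$ gives $\eta_i=-\eta_j^{\pm1}$, which is impossible in $\nu$.

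The group generated by the $\rho_j$ is fixed pointwise by $\sigma$. The group generated by the $\eta_j$ has odd order and is inverted by $\sigma$. These two subgroups of $\mu$ meet trivially, so their orders are coprime. Hence the fields
$$F_\rho=\mathbb Q(\rho_1,\dots,\rho_4),\qquad F_\eta=\mathbb Q(\eta_1,\dots,\eta_4)$$
meet in $\mathbb Q$, and some element of $G$ fixes every $\rho_j$ and squares every $\eta_j$.

Let $W\subset\mathbb C^4$ be the two-dimensional space spanned by $(\rho_j)_j$ and $(\rho_j^{-1})_j$. By (7) and its image under that automorphism, $W$ contains
$$h=(h_j)_j\qquad\text{and}\qquad h'=(h_j^2-2)_j.$$

These two vectors are linearly independent. The equation $\alpha\rho+\beta/\rho=h_1$ has at most two solutions, since $h_1\ne0$. So $h_1,h_2,h_3$ are not all equal. If $h'=\lambda h$, two of them would be the two roots of $X^2-\lambda X-2$. Their product would be $-2$, contradicting (F3). Thus $h,h'$ is a basis of $W$.

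For $j=3,4$, write $\rho_j=e\rho_1+f\rho_2$ with $e,f$ real. This is possible, with $ef\neq0$, because the $\rho_i$ are pairwise nonparallel. By complex conjugation the same relation holds for the inverses. So $z_j=ez_1+fz_2$ for every $z\in W$.

The projection of $W$ to its first two coordinates is an isomorphism. Cramer's rule, applied to each of our two bases of $W$, gives
$$e,f\in F_\rho\cap F_\eta=\mathbb Q.$$
Put $\xi=\rho_2/\rho_1$. Taking absolute values gives $1=e^2+f^2+ef(\xi+\xi^{-1})$, so $[\mathbb Q(\xi):\mathbb Q]\le2$.

The field $\mathbb Q(\xi)$ contains the four distinct elements $(\rho_j/\rho_1)^2$ of $\nu$. But a field of degree at most two contains at most three roots of unity of odd order. This contradiction completes Step 1.

### Step 2: the shape of $T$

*Claim: a five-element set $S\subset T$ that is not contained in a coset of $\pm\nu$ contains a point $z$ with $-z\in T$.*

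Rotate so that $1\in S$, and let $S$ generate $\mu_m$. Then $4\mid m$, and $S$ meets both cosets of $\mu_{m/2}$ in $\mu_m$. One of them contains at least three points of $S$. After a further rotation by an element of $\mu_m$, this coset is $\mu_{m/2}$.

By (F1), $\tau_mT=T$. For $z\in S\setminus\mu_{m/2}$ we get $-z=\tau_m(z)\in T$. This proves the claim.

By Step 1, $T$ is not contained in one coset of $\pm\nu$. The claim and (F2) show that $T$ contains exactly one pair $\{z,-z\}$. Rotate so that this pair is $\{\pm1\}$.

The set $T'=T\setminus\{\pm1\}$ has at least five points. By the claim it lies in a single coset of $\pm\nu$. By Step 1 this coset is not $\pm\nu$, and $|T'|\le6$.

The map $M$ fixes $1$ and $-1$, so $t(M(x))=\lambda t(x)$ for some $\lambda\ne0$. Hence $M(1/x)=1/M(x)$, and $T$ is closed under inversion. The coset containing $T'$ therefore has order two in $\mu/(\pm\nu)$, so it is $\pm i\nu$.

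Put $Y=\{y\in\nu: iy\in T\}$. Then $T'$ is the disjoint union of $iY$ and $(iY)^{-1}$. Since $5\le|T'|\le6$, we obtain $|Y|=3$.

### Step 3: the final contradiction

After a flip if necessary, $\sigma(i)=i$. We still have $t\circ M=\lambda t$ for some $\lambda$, and $\lambda\ne\pm1$ because $M$ is not monomial. So
$$M(x)=\frac{x+r}{1+rx},\qquad r=\frac{1-\lambda}{1+\lambda}\in\mathbb Q(\mu)\setminus\{0\}.$$
Put $\kappa=-ir\neq0$. For $y\in Y$, the equation $M(iy)=i\sigma(y)$ reads
$$\sigma(y)-y=\kappa\,(1+y\sigma(y)).$$
There are unique $a,b\in\nu$ with $y=b/a$ and $\sigma(y)=ab$. In these terms,
$$a-a^{-1}=\kappa\,(b+b^{-1}).\tag{8}$$

Applying $\varphi$ gives $a^2-a^{-2}=\varphi(\kappa)(b^2+b^{-2})$. Square this, use (8), and put $V=(b+b^{-1})^2$. The result is
$$\kappa^2V(\kappa^2V+4)=\varphi(\kappa)^2(V-2)^2.$$
This equation has degree at most two in $V$, and it is false at $V=0$. So it has at most two solutions.

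Write $Y=\{y_1,y_2,y_3\}$, with corresponding pairs $(a_j,b_j)$, and number the points so that $y_1$ and $y_2$ give the same $V$. Then $b_2=b_1^{\pm1}$. By (8), $a_2\in\{a_1,-1/a_1\}$, and odd order forces $a_2=a_1$. Since $y_1\ne y_2$, we conclude that
$$b_2=b_1^{-1}\ne1.$$
It follows that the map $y\mapsto1/\sigma(y)$ exchanges $y_1$ and $y_2$.

On $\mu$, the map $g(x)=-1/\sigma(x)$ has the form required in (F1). It exchanges $1$ and $-1$, and $g(iy)=i/\sigma(y)$. So it also exchanges $iy_1$ and $iy_2$, and (F1) gives $gT=T$. Thus $g$ permutes $iY$ and must fix $iy_3$. This means $y_3\sigma(y_3)=1$, that is, $b_3=1$.

Equation (8) for $y_1$ and for $y_3$ now gives
$$\kappa=\frac{a_1-a_1^{-1}}{b_1+b_1^{-1}}=\frac{a_3-a_3^{-1}}2.$$
By (F3), the first expression is an algebraic integer. Every conjugate of the second has modulus less than $1$, because a root of unity of odd order is never $\pm i$. So the norm of $\kappa$ is an integer of modulus less than $1$. Hence $\kappa=0$, a contradiction. ∎

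## 5. Proofs of Corollary 2 and Theorem 3

We first recall the standard construction of affinely regular polygons; compare [H07].

Let $m\ge3$ and $\cos(2\pi/m)\in k$. The recurrence
$$\zeta_m^{j+1}=2\cos(2\pi/m)\,\zeta_m^j-\zeta_m^{j-1}$$
shows that $\mu_m\subset k+k\zeta_m$. The real linear map with $1\mapsto1$ and $\zeta_m\mapsto\theta$ therefore produces an affinely regular $m$-gon $\Pi_m$ with vertices in $K$.

By (Hom), the directions of its edges and diagonals are $\Lambda$-directions. They form a set $U_m$ equivalent to $\mu_m$, which fails by Proposition 5.

*Proof of Corollary 2.* Let $m=\max\{6,\operatorname{lcm}(n,2)\}$. Then $\cos(2\pi/m)\in k$, so $U_m$ is a failing set of size $m$. By Theorem 1, no larger set fails, and a set of size $m$ fails exactly when it is equivalent to $\mu_m$. ∎

*Proof of Theorem 3.*

(i)⇒(ii). By Proposition 5, $U$ is equivalent to a set $S\subset\mu$, and we may assume $1\in S$. Let $S$ generate $\mu_m$. Theorem 4 gives $k_m=F(S)=F(U)\subset k$.

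(ii)⇒(iii). Some Möbius map takes a subset of $U_m$ onto $U$. In the basis $(1,\theta)$, both sets have slopes in $k\cup\{\infty\}$, so in that basis the map is defined over $k$. It is therefore induced by a real linear automorphism preserving $K$. Apply this automorphism to $\Pi_m$, and then apply (Hom).

(iii)⇒(i). Such a set $U$ embeds in $\mu$, so it fails by Proposition 5.

Finally, let $m^*=\max\{m:\cos(2\pi/m)\in k\}$. This maximum exists because $[k_m:\mathbb Q]\to\infty$, and $m^*\ge6$. The set $U_{m^*}$ fails. A failing set with more than $m^*$ elements would have at least seven, and would contradict (ii). So the magic number is $m^*+1$. ∎

## 6. Sharpness and examples

**Seven is optimal in Theorems 3 and 4.** Let $S=\{\pm1,\zeta_{24}^{\pm1},\zeta_{24}^{\pm7}\}$. We have $t(\zeta_{24}^j)=i\tan(j\pi/24)$, and
$$\tan\frac{\pi}{24}=(\sqrt3-\sqrt2)(\sqrt2-1),\qquad\tan\frac{7\pi}{24}=(\sqrt3+\sqrt2)(\sqrt2-1).$$
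So $S$ is equivalent to
$$U=\{0,\ \infty,\ \pm1,\ \pm(5+2\sqrt6)\}.$$
Thus $F(S)=\mathbb Q(\sqrt6)$, a proper subfield of $k_{24}=\mathbb Q(\sqrt2,\sqrt3)$.

For an algebraic Delone set with $K=\mathbb Q(\sqrt6,i)$, the six directions $U$ fail by Proposition 5. However, $\cos(2\pi/m)\in\mathbb Q(\sqrt6)$ only for $m\in\{1,2,3,4,6\}$, and $\mu_6$ has rational cross ratios. So condition (ii) of Theorem 3 does not hold.

**Case (b) of Theorem 1 cannot be absorbed into (c).** Take $n=N=8$, as for the Ammann–Beenker model set. The slopes $\{\infty,-2,1,\sqrt2\}$ fail by (b). Their cross ratio $(2+\sqrt2)/3$ is irrational and has norm $2/9$. The cross ratios of $\mu_6$ are rational, and those of $\mu_8$ are units away from $2$. So this set embeds in neither $\mu_6$ nor $\mu_8$.

**Agreement with known lists.** Consider the numbers $(R-P)/(Q-P)$, with $P<Q<R$ all in $E_N$ or all in $O_N$. For $N=4$ they are $\frac43,\frac32,2,3,4$, the list of [GG]. For $N=12$ they are the $29$ values computed in [HMN].

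**Convex bodies.** By Gardner and McMullen [GM], planar convex bodies are determined by their continuous X-rays in a finite set $U$ of directions if and only if $U$ does not embed in $\mu$. This is the criterion of Proposition 5. Hence Theorem 1, the equivalence (i)⇔(ii) of Theorem 3, and the formula for the magic number also hold for convex bodies, for directions with slopes in $k\cup\{\infty\}$, where $k$ is any real number field.

## References

[BS] F. Beukers and C. J. Smyth, Cyclotomic points on curves, in *Number Theory for the Millennium I*, A K Peters, 2002, 67–85.

[Fu] H. Fu, Projective equivalence for the roots of unity, arXiv:1905.01510.

[GG] R. J. Gardner and P. Gritzmann, Discrete tomography: determination of finite sets by X-rays, *Trans. Amer. Math. Soc.* 349 (1997), 2271–2295.

[GM] R. J. Gardner and P. McMullen, On Hammer's X-ray problem, *J. London Math. Soc.* (2) 21 (1980), 171–175.

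[H07] C. Huck, Uniqueness in discrete tomography of planar model sets, arXiv:math/0701141.

[H09] C. Huck, Uniqueness in discrete tomography of Delone sets with long-range order, *Discrete Comput. Geom.* 42 (2009); arXiv:0711.4525.

[HMN] C. Huck, M. Moll and J. Nilsson, Discrete tomography: magic numbers for $N$-fold symmetry, *Acta Phys. Polon. A* 126 (2014), 486; arXiv:1402.2183.

[HS] C. Huck and M. Spieß, Solution of a uniqueness problem in the discrete tomography of algebraic Delone sets, *J. Reine Angew. Math.* 677 (2013); arXiv:1101.4149.

[Ma] H. B. Mann, On linear relations between roots of unity, *Mathematika* 12 (1965), 107–117.
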